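\documentclass[10pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ic}{\mathscr{I}}
\newcommand{\Kc}{\mathscr{K}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\nub}{\bar{\nu}}
\newcommand{\xb}{\bar{x}}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle\xi\rangle}

\begin{document}

\title{Sharp error bounds and all-order density expansions\\ for L\'evy-type processes}
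\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study small-time approximations of the transition density of a L\'evy-type process with
state-dependent diffusion, default intensity and L\'evy measure. For the Taylor expansion of
\citet*{LPPa}, a pointwise error bound was known for Gaussian jumps in one dimension, and it is of
first order in the time to maturity $\tau$ however many terms are used. We prove pointwise bounds
in every dimension, for an arbitrary dominating L\'evy measure when the diffusion is non-degenerate
($\alpha=2$), and for pure-jump models of order $\alpha<2$. Expanded at the initial point, the $N$th
approximation has $L^1$ error exponent $\min\{(N+1)/\alpha,1\}$ in general and
$\min\{(N+1)/\alpha,2\}$ for smooth jumps. Both exponents are optimal. We then remove these ceilings
by changing one step of the recursion. With a non-degenerate diffusion, the new expansion has $L^1$
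error $O(\tau^{(N+1)/2})$ for every $N$ and obeys a corresponding pointwise bound, with no condition
on the activity, the moments or the regularity in the jump size of the L\'evy measure. We also obtain
every order for pure-jump models, including Variance Gamma models with drift.
\end{abstract}

\section{Introduction and literature review}\label{sec:intro}

In a \emph{local L\'evy} model, the volatility, the default intensity and the jump measure of an
asset are functions of time and of the current price. Such models combine the leverage effect with
jumps, but their transition densities are rarely explicit. \citet*{BGM} approximate prices for local
volatility with Gaussian jumps, and \citet*{PPR} allow independent L\'evy jumps. \citet*{LPPa} treat
state-dependent jumps by expanding the coefficients of the generator, which makes every term explicit
in Fourier space. The formal extension to several dimensions is in \citet{LPPc}.

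The accuracy of these expansions is much less well understood. Let $\tau$ be the time to maturity.
For diffusions, the $N$th order Taylor approximation has error $\tau^{(N+1)/2}$ times a Gaussian
kernel \citep{PPR,LPPd}. With jumps, Theorem 2 of \citet{LPPa} (we use the numbering of the arXiv
version), proved in full in \citet{LPPb}, bounds the error by $\tau$ times an integrable kernel for
all $N\ge1$. It requires one dimension, a non-degenerate diffusion and Gaussian jumps. General L\'evy
measures, and infinite activity in particular, are left open there. \citet*{BPO} later estimated the
approximations of orders zero and one of the characteristic function. We know of no density bound for
this expansion beyond Gaussian jumps.

There are two other relevant lines of work. The first consists of different expansions:
\citet*{FLO} and \citet{FL} give second order small-time expansions away from the initial point for
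smooth jump densities, and \citet*{KLM} study power series expansions for Markov models. The second
constructs the density itself, by the parametrix method of \citet{Levi}
\citep[see][]{KK13,KK18,CHXZ,KKS,Kn26} or by symbolic calculus \citep{Iwasaki,Bottcher}. A truncated
Levi series is accurate to high order, but each of its terms needs a further space-time convolution of
kernels that are not explicit. Symbolic calculus needs a symbol whose decay improves under
differentiation in the frequency, which fails for general jumps.

We determine the accuracy of the Taylor expansion, and then build an expansion that does better. Our
contributions are the following.
\begin{itemize}
\item We bound the error of the Taylor expansion pointwise, for every order, expansion point and
dimension. The L\'evy measure may be singular and of infinite activity, and the diffusion may be
absent (Theorem \ref{thm:taylor}).
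\item \citet{LPPa} expand at the terminal point and obtain no gain beyond $N=1$. We show that there is
a gain if the jumps are smooth and one expands at the initial point. In their Gaussian model, the
$L^1$ error improves from $O(\tau)$ to $O(\tau^{3/2})$ for $N=2$ and to $O(\tau^2)$ for $N\ge3$
(Theorem \ref{thm:smooth}).
\item We prove that these exponents are optimal. The Taylor expansion stalls at $\tau$ for general
jumps and at $\tau^2$ for smooth jumps (Theorem \ref{thm:sharp}).
\item We give a recursion in Fourier space that does not stall. It reaches every order, with pointwise
bounds and under weaker hypotheses (Theorem \ref{thm:all}).
\item For Variance Gamma models with drift, the first Taylor correction need not even be a finite
measure. After a change of variable, our recursion reaches every order there too
(Theorem \ref{thm:VG}).
\end{itemize}
We borrow Levi's iteration, the splitting of jumps at a time-dependent scale with the resulting
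compound kernel bounds \citep{KK13}, and the idea of following the flow of a dominant drift
\citep{KK18}.

Section \ref{sec:model} describes the models, and Section \ref{sec:pricing} derives an identity for
the approximation error. The two expansions are defined in Section \ref{sec:exp} and their error
bounds are stated in Section \ref{sec:err}. Section \ref{sec:ex} treats specific models and Section
\ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{General L\'evy-type models}\label{sec:model}

Let $X$ be a process in $\R^d$, killed at rate $\gamma(t,X_t)\ge0$, which solves the martingale
problem for
\[
\Ac f=a:\nabla^2f+b\cdot\nabla f-\gamma f
+\int\big(f(x+z)-f(x)-\one_{\{|z|\le1\}}z\cdot\nabla f(x)\big)\,\nu(t,x,dz).
\]
Here $a(t,x)$ is symmetric and non-negative, and $a:\nabla^2=\sum a_{ij}\p_i\p_j$. The symbol of $\Ac$ is
\[
\phi(t,x,\xi)=-\xi\cdot a\xi+ib\cdot\xi-\gamma
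+\int\big(e^{i\xi\cdot z}-1-\one_{\{|z|\le1\}}i\xi\cdot z\big)\,\nu(t,x,dz).
\]
We normalize the horizon so that $0\le t<T\le1$, and write $\tau=T-t$. As in \citet{LPPa}, one L\'evy
measure dominates all the jumps.

\begin{assumption}\label{A1}
We have $\nu(t,x,dz)=\kappa(t,x,z)\nub(dz)$, where $\int(1\wedge|z|^2)\,\nub(dz)<\infty$. The functions
$a,b,\gamma,\kappa$ are measurable, bounded and smooth in $x$, and each of their $x$-derivatives is
bounded.
\end{assumption}

Enlarging $\nub$, we take it to be symmetric. No symmetry is required of $\nu$. For $0<\rho\le1$ let
$b_\rho=b-\int_{\rho<|z|\le1}z\,\nu(t,x,dz)$.

\begin{assumption}\label{A2}
Either (i) $\alpha=2$ and $a\ge mI$ for some $m>0$, or (ii) $0<\alpha<2$, $a=0$, and there are positive
constants $K,C_\beta,m$ such that
\begin{gather}
\int\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)\nub(dz)\le K\rho^{-\alpha},\qquad
|\p_x^\beta b_\rho|\le C_\beta\,\rho^{1-\alpha},\label{upper}\\
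\int_{|z|\le\rho}(e\cdot z)^2\,\nu(t,x,dz)\ge m\rho^{2-\alpha},\label{lower}
\end{gather}
for all $t,x$, all $0<\rho\le1$, all multi-indices $\beta$ and all unit vectors $e$.
\end{assumption}

For $\alpha=2$ the first bound in \eqref{upper} holds for every L\'evy measure. For $\alpha>1$ the
second follows from the first, since $\int_{\rho<|z|\le1}|z|\,\nub(dz)\le C\rho^{1-\alpha}$. Thus
\eqref{upper} also holds in case (i), where nothing is asked of $\nub$. For $\alpha\le1$ the bound on
$b_\rho$ says that the drift does not dominate the jumps. We return to dominant drifts in Section
\ref{sec:VG}.

\section{Option pricing}\label{sec:pricing}

Let $P(t,x;s,dy)$ be the law at time $s$ of the killed process started from $(t,x)$. It has mass at
most one. By Proposition 1 of \citet{LPPa}, pricing a European claim subject to default amounts to
computing
\[
v(t,x)=\int h(y)\,P(t,x;T,dy).
\]
The martingale restriction on the drift plays no role below. All we use is Dynkin's formula
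\begin{equation}\label{dynkin}
\int f(T,y)\,P(t,x;T,dy)=f(t,x)+\int_t^T\!\!\int(\p_s+\Ac)f(s,\zeta)\,P(t,x;s,d\zeta)\,ds .
\end{equation}
It holds for \emph{regular} $f$, by which we mean that $f$ is absolutely continuous in time, and that
$f$, $\p_sf$ and each of their $x$-derivatives are bounded.

A direct computation gives $\Ac(e^{i\xi\cdot x}u)=e^{i\xi\cdot x}(\phi+\Bc)u$, where
\begin{equation}\label{B}
\Bc u=a:\nabla_x^2u+(b+2ia\xi)\cdot\nabla_xu
+\int\Big(e^{i\xi\cdot z}\big(u(x+z)-u(x)\big)-\one_{\{|z|\le1\}}z\cdot\nabla_xu\Big)\nu(t,x,dz).
\end{equation}
If $u(t,x,\xi)=\int e^{i\xi\cdot w}\check u(t,x,w)\,dw$, we call $\check u$ the \emph{kernel} of $u$.

\begin{proposition}\label{prop:id}
Let Assumption \ref{A1} hold. Suppose that $U(\cdot,\cdot,\xi)$ is regular for each $\xi$ and that
$U(T,x,\xi)=1$. Define the residual $R=(\p_t+\phi+\Bc)U$. Then
\begin{equation}\label{idF}
\int e^{i\xi\cdot y}P(t,x;T,dy)=e^{i\xi\cdot x}U(t,x,\xi)
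+\int_t^T\!\!\int e^{i\xi\cdot\zeta}R(s,\zeta,\xi)\,P(t,x;s,d\zeta)\,ds .
\end{equation}
If $U$ and $R$ have integrable kernels and
$\int_t^T\sup_\zeta\|\check R(s,\zeta,\cdot)\|_{L^1}ds$ is finite, then $P$ has a density $p$,
\begin{equation}\label{id}
p(t,x;T,y)-\check U(t,x,y-x)=\int_t^T\!\!\int\check R(s,\zeta,y-\zeta)\,P(t,x;s,d\zeta)\,ds ,
\end{equation}
and the $L^1(dy)$ norm of \eqref{id} is at most $\int_t^T\sup_\zeta\|\check R(s,\zeta,\cdot)\|_{L^1}ds$.
\end{proposition}
\begin{proof}
Take $f=e^{i\xi\cdot x}U$ in \eqref{dynkin} to get \eqref{idF}. The rest follows from Fubini's theorem
and the uniqueness of Fourier transforms.
\end{proof}

\section{Density and option price expansions}\label{sec:exp}

Put
\[
\Phi(t,s,x,\xi)=\int_t^s\phi(s',x,\xi)\,ds',\qquad
\Ic g(t,x,\xi)=\int_t^Te^{\Phi(t,s,x,\xi)}g(s,x,\xi)\,ds,
\]
so that $(\p_t+\phi)\Ic g=-g$. Both expansions start from $u_0=g_0=e^{\Phi(t,T,x,\xi)}$.

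\subsection{The Taylor expansion}

Fix $N\ge0$ and $\xb\in\R^d$, and suppose that
\begin{equation}\label{mom}
\int_{|z|>1}|z|^{N+1}\,\nub(dz)<\infty .
\end{equation}
Write $[f]_k$ for the part of degree $k$ of the Taylor series of $f$ in $x$ at $\xb$, and let $\Ac_k$ be
the operator with symbol $[\phi]_k$. \citet{LPPa} define $v_n$ by
\begin{equation}\label{nested}
(\p_t+\Ac_0)v_n=-\sum_{k=1}^n\Ac_kv_{n-k},\qquad v_n(T,\cdot)=\one_{\{n=0\}}h .
\end{equation}
For $h(x)=e^{i\xi\cdot x}$ there is exactly one solution $v_n=e^{i\xi\cdot x}Q_n$ with $Q_n$ a polynomial
in $x$ of degree at most $n$, because \eqref{nested} is then a system of linear ODEs. Their density
approximation, which corresponds to $h=\delta_y$, is
\[
p^{(N)}_{\xb}(t,x;T,y)=\frac1{(2\pi)^d}\int e^{i\xi\cdot(x-y)}\sum_{n=0}^NQ_n(t,x,\xi)\,d\xi .
\]
We rewrite it in terms of $\Bc$. Expanding $u(x+z)$ in \eqref{B} in powers of $z$ turns $\Bc$ into the
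formal sum of the operators
\[
\Bc_k=\sum_{|\beta|=k}\frac1{\beta!}\,\p_\xi^\beta\phi\,(-i\p_x)^\beta,\qquad k\ge1 .
\]
Let $\Bc_{\ge k}=\Bc-\sum_{1\le l<k}\Bc_l$, and define
\begin{equation}\label{g}
g_n=\Ic\sum_{k=1}^n\Bc_kg_{n-k},\qquad n\ge1 .
\end{equation}
These are the transport equations of classical symbolic calculus \citep{Iwasaki}. The residual of
$g_0+\dots+g_N$ is
\begin{equation}\label{RT}
R=\sum_{n=0}^N\Bc_{\ge N+1-n}\,g_n .
\end{equation}

\begin{proposition}\label{prop:taylor}
Under Assumption \ref{A1} and \eqref{mom}, $Q_n=\sum_{j=0}^n[g_{n-j}]_j$ for $n\le N$. Hence, if
Assumption \ref{A2} also holds,
\begin{equation}\label{pN}
p^{(N)}_{\xb}(t,x;T,y)=\sum_{n+|\beta|\le N}\frac{(x-\xb)^\beta}{\beta!}\,
(\p_x^\beta\check g_n)(t,\xb,y-x).
\end{equation}
\end{proposition}
\begin{proof}
See Appendix \ref{app:taylor}.
\end{proof}

\subsection{The non-local expansion}

A jump is not small when $\tau$ is small, so expanding $u(x+z)$ in powers of $z$ loses accuracy. We
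therefore leave $\Bc$ intact and define
\begin{equation}\label{u}
u_n=\Ic\Bc u_{n-1},\qquad
q^{(N)}(t,x;T,y)=\frac1{(2\pi)^d}\int e^{i\xi\cdot(x-y)}\sum_{n=0}^Nu_n(t,x,\xi)\,d\xi .
\end{equation}
The residual of $u_0+\dots+u_N$ is $\Bc u_N$. The frequency is only a parameter in the recursion, so
one Fourier inversion still suffices, and no moment condition is needed. The cost is that $u_n$
contains up to $n$ integrals over jump sizes.

\begin{example}
Take $d=1$ and time-independent coefficients, and let $\Delta=\phi(x+z,\xi)-\phi(x,\xi)$. Then
$g_1=-\frac i2\tau^2\phi_\xi\phi_xe^{\tau\phi}$, whereas
\begin{align*}
u_1=e^{\tau\phi}\Big\{&a\Big(\frac{\tau^2}2\phi_{xx}+\frac{\tau^3}3\phi_x^2\Big)
+\frac{\tau^2}2(b+2ia\xi)\phi_x\\
&+\int\Big(e^{i\xi z}\,\frac{e^{\tau\Delta}-1-\tau\Delta}{\Delta}
-\frac{\tau^2}2\one_{\{|z|\le1\}}z\phi_x\Big)\nu(x,dz)\Big\}.
\end{align*}
\end{example}

\section{Pointwise error bounds for general L\'evy measures}\label{sec:err}

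Assumptions \ref{A1} and \ref{A2} are in force in this section. Constants may depend on the model and
on $N$, but in upper bounds they never depend on $t,T,x,y,\xb$. Let $r=\tau^{1/\alpha}$, and let
$\nub_{>r}$ be the restriction of $\nub$ to $\{|z|>r\}$. For a L\'evy measure $\sigma$, let
$\pi[\sigma]$ be the infinitely divisible law with exponent
$\int(e^{i\xi\cdot z}-1-\one_{\{|z|\le r\}}i\xi\cdot z)\,\sigma(dz)$. It does not depend on $r$ when
$\sigma$ is symmetric. Our bounds use the kernel
\[
\Gamma^M_\tau=G^M_\tau*\pi[M\tau\nub],\qquad
G^M_\tau(w)=\begin{cases}(2\pi M\tau)^{-d/2}e^{-|w|^2/(2M\tau)},&\alpha=2,\\
r^{-d}e^{-|w|/r},&\alpha<2.\end{cases}
\]
Its integral is a constant and it is bounded by $Cr^{-d}$. For $\alpha=2$ it is the transition density
of a jump-diffusion with constant coefficients. We write $\Gamma_\tau$ when $M$ is a sufficiently
large constant.

\begin{theorem}\label{thm:taylor}
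The law $P(t,x;T,\cdot)$ has a continuous density, and $p(t,x;T,y)\le C\,\Gamma_\tau(y-x)$. If
\eqref{mom} holds, then for all $x,y,\xb$,
\[
\big|p-p^{(N)}_{\xb}\big|(t,x;T,y)\le C\big(r+|x-\xb|\big)^{N+1}\Gamma_\tau(y-x)
+C\tau\int_{|z|>r}|z|^{N+1}\,\Gamma_\tau(y-x-z)\,\nub(dz).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Let $E_N=\int|p-p^{(N)}_x|(t,x;T,y)\,dy$ be the $L^1$ error for $\xb=x$. Integrating the bound and using
\eqref{upper} gives
\begin{equation}\label{rate1}
E_N\le C\tau^{\min\{(N+1)/\alpha,\,1\}},
\end{equation}
with an extra factor $\log(e/\tau)$ when $(\alpha,N)=(1,0)$. Smoothness in the jump size raises the
ceiling from one to two. We write $\jx=(1+|\xi|^2)^{1/2}$.

\begin{theorem}\label{thm:smooth}
Assume \eqref{mom}.
\begin{enumerate}
\item[(i)] Suppose that, for all multi-indices $\beta,j$,
\begin{equation}\label{S}
|\p_x^\beta\p_\xi^j\phi(t,x,\xi)|\le C_{\beta j}\jx^{\alpha-|j|}.
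\end{equation}
Then $E_N\le C\tau^{\min\{(N+1)/\alpha,\,2\}}$, with an extra factor $\log(e/\tau)$ when $N+1=2\alpha$.
\item[(ii)] Suppose that $\alpha=2$, that $\nub=\bar\varrho(z)dz$ is finite, and that
$\nu=\varrho(t,x,z)dz$ with $\varrho$ smooth in $(x,z)$ and
$|\p_x^\beta\p_z^j\varrho|\le C_{\beta j}\bar\varrho$ for all $\beta,j$. Put $\omega_k=(1+|z|)^k\nub$ and
$\eta_k=\omega_k+\omega_k*\nub$. Then
\[
\big|p-p^{(N)}_x\big|(t,x;T,y)\le C\tau^{(N+1)/2}\,\Gamma_\tau(y-x)+C\tau^2\,(\Gamma_\tau*\eta_{N+1})(y-x).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:smooth}.
\end{proof}

The next theorem shows that the exponents in \eqref{rate1} and in Theorem \ref{thm:smooth}(i) are
optimal for every pair $(\alpha,N)$.

\begin{theorem}\label{thm:sharp}
Let $d=1$ and $0<\alpha\le2$. Each bound below holds for some $c>0$ and all small $\tau$.
\begin{enumerate}
\item[(a)] There is a model with bounded jumps such that $E_N\ge c\tau$ at $x=0$ for every $N$.
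\item[(b)] If $N+1<2\alpha$, there is a model satisfying \eqref{mom} and \eqref{S} such that
$E_N\ge c\tau^{(N+1)/\alpha}$ at $x=0$.
\item[(c)] Let $N+1>\alpha$ and assume \eqref{mom}. Suppose that $\phi=\phi_0(\xi)-f(x)\psi(\xi)$, where
$f$ is bounded and not constant, $\psi\ne0$ almost everywhere, and $\nu(x,\cdot)$ has full support. Then
$E_N\ge c\tau^2$ at $x$. Such models satisfying \eqref{S} exist for every $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:sharp}.
\end{proof}

The non-local expansion has no such ceiling. Define
\[
\mu_\tau=r\,\delta_0+\tau\,(1\wedge|z|)\,\nub_{>r},\qquad
\varepsilon(\tau)=\begin{cases}\tau^{1/\alpha},&1<\alpha\le2,\\ \tau\log(e/\tau),&\alpha=1,\\
\tau,&0<\alpha<1.\end{cases}
\]
By \eqref{upper}, the total mass of $\mu_\tau$ satisfies
$\|\mu_\tau\|\le C\varepsilon(\tau)\le C\sqrt\tau$.

\begin{theorem}\label{thm:all}
For every $N\ge0$, with no further hypothesis,
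\[
\big|p-q^{(N)}\big|(t,x;T,y)\le C\,\big(\Gamma_\tau*\mu_\tau^{*(N+1)}\big)(y-x).
\]
In particular, the error is at most $C\varepsilon(\tau)^{N+1}$ in $L^1(dy)$, and at most
$C\tau^{-d/\alpha}\varepsilon(\tau)^{N+1}$ uniformly in $x$ and $y$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Integrating against a payoff gives bounds for prices.

\begin{corollary}
Let $h$ be bounded and measurable, for instance a put or a digital payoff. Then
\[
\Big|v-\int h\,p_x^{(N)}dy\Big|\le\|h\|_\infty E_N,\qquad
\Big|v-\int h\,q^{(N)}dy\Big|\le C\|h\|_\infty\,\varepsilon(\tau)^{N+1}.
\]
\end{corollary}

\begin{remark}
At a fixed frequency, Assumption \ref{A2} is not needed. The $x$-derivatives of $u_0$ are $O(\tau)$ and
$\Bc1=0$, so $\Bc u_N=O(\tau^{N+1})$. By \eqref{idF}, the characteristic function is approximated with
error $O(\tau^{N+2})$. Taking $\xi=0$ gives this rate for defaultable bonds.
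\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Gaussian L\'evy measure}

Consider the model of Theorem 2 in \citet{LPPa}. Here $d=1$, $a\ge m$, and the jumps are Gaussian with
state-dependent intensity, mean and variance, the variance being bounded away from zero. All
coefficients are bounded together with their $x$-derivatives. We may take for $\nub$ a centered
Gaussian law with large variance. Let $\Cc$ denote convolution with a sufficiently wide centered
Gaussian law. Theorem \ref{thm:smooth}(ii) gives
\[
\big|p-p_x^{(N)}\big|\le C\big(\tau^{(N+1)/2}\,\Gamma_\tau+\tau^2\,\Cc\Gamma_\tau\big).
\]
For $N\ge1$ and a state-dependent L\'evy measure, the error exponents compare as follows.
\begin{center}
\begin{tabular}{l|ccc}
& in $L^1(dy)$ & at $y=x$ & at fixed $y\ne x$\\ \hline
$p_y^{(N)}$, \citet{LPPa,LPPb} & $1$ & $1/2$ & $1$\\
$p_x^{(N)}$, Theorem \ref{thm:smooth} & $\min\{(N+1)/2,2\}$ & $\min\{N/2,2\}$ & $2$\\
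$q^{(N)}$, Theorem \ref{thm:all} & $(N+1)/2$ & $N/2$ & $(N+2)/2$
\end{tabular}
\end{center}
For the last row, use $\mu_\tau\le\sqrt\tau\,\delta_0+\tau\nub$ and the fact that
$\Gamma_\tau(w)=O(\tau)$ for $w\ne0$. By Theorem \ref{thm:sharp}(c), in a Merton model with any
non-constant local volatility $a(x)$, the error $E_N$ is exactly of order $\tau^2$ for every $N\ge3$.

\subsection{Infinite activity L\'evy measures}\label{sec:VG}

Let $\nu(t,x,dz)=f(t,x)\nu_0(dz)$, with $f$ as in Assumption \ref{A1} and bounded away from zero. If
$a\ge mI$, Theorem \ref{thm:all} applies to every $\nu_0$. If $\nu_0$ is a Variance Gamma, normal
inverse Gaussian or CGMY measure, the explicit symbol shows that \eqref{S} holds as well. Without
diffusion, Assumption \ref{A2} and \eqref{S} hold for any drift in the CGMY case with
$\alpha=Y\in(1,2)$, and in the normal inverse Gaussian case with $\alpha=1$.

For pure-jump models of finite variation, the Taylor expansion can break down. Take the Variance Gamma
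symbol
\[
\phi=f(x)\Big(ic\xi-k\log\big((1-i\xi/\lambda_+)(1+i\xi/\lambda_-)\big)\Big),\qquad cf'(x)\ne0 .
\]
Then $|g_1|=\frac12\tau^2|\phi_\xi\phi_xe^{\tau\phi}|$ is of order $|\xi|^{1-2k\tau f(x)}$ as
$|\xi|\to\infty$. For small $\tau$ this is unbounded, so $p_x^{(1)}$ is not a finite measure. The
remedy is to remove the drift first. Let $d=1$, $0\le\alpha<1$ and
\begin{equation}\label{FV}
\Ac f=c(t,x)f'-\gamma(t,x)f+\int\big(f(x+z)-f(x)\big)\frac{\ell(t,x,z)}{|z|^{1+\alpha}}\,dz .
\end{equation}
Here $c$ and $\gamma$ are as in Assumption \ref{A1}, $\ell\ge0$, and for some $m,\lambda>0$,
\begin{equation}\label{ell}
|\p_x^k\p_z^j\ell|\le C_{kj}e^{-\lambda|z|}\quad(z\ne0,\ k,j\ge0),\qquad \ell(t,x,0\pm)\ge m .
\end{equation}
This covers Variance Gamma models ($\alpha=0$) and CGMY models with $0<Y<1$. Let $\chi_s(x)$ be the
value at time $T$ of the solution of $\dot x=c(\cdot,x)$ started from $(s,x)$, and let
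$\varphi_s=\chi_s^{-1}$. Define $\tilde\Ac$ by \eqref{FV} with $\tilde c=0$,
$\tilde\gamma(s,x)=\gamma(s,\varphi_s(x))$ and
\[
\tilde\ell(s,x,z)=\frac{\varphi_s'(x+z)}{D^{1+\alpha}}\,\ell\big(s,\varphi_s(x),zD\big),\qquad
D=\int_0^1\varphi_s'(x+\theta z)\,d\theta .
\]

\begin{theorem}\label{thm:VG}
Let $\Ac$ satisfy \eqref{FV} and \eqref{ell}, and let $\tilde q^{(N)}$ be the expansion \eqref{u} for
$\tilde\Ac$. Then $P$ has a density and, for every $N\ge0$,
\[
\int\big|p(t,x;T,y)-\tilde q^{(N)}(t,\chi_t(x);T,y)\big|\,dy\le C\tau^{N+1}.
\]
If $\alpha>0$, the pointwise bound of Theorem \ref{thm:all} also holds, with $\chi_t(x)$ in place of
$x$ on the right and $\nub=|z|^{-1-\alpha}e^{-\lambda'|z|}dz$ for some $\lambda'>0$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:VG}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have bounded the error of the Taylor density expansion pointwise for general L\'evy measures and
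found its optimal $L^1$ exponents. Its accuracy is limited because it extrapolates the coefficients
across a jump. Evaluating them at the post-jump state gives an expansion of arbitrary order. The
results are asymptotic as $\tau\to0$, and we make no claim about convergence as $N\to\infty$. They do
not cover unbounded coefficients, or pure-jump models with a dominant drift outside the class
\eqref{FV}.

\appendix

\section{Proof of Proposition \ref{prop:taylor}}\label{app:taylor}

Set $\Bc_0=\phi$, and let $\Bc_{l,k}$ be $\Bc_l$ with $\phi$ replaced by $[\phi]_k$. For a polynomial $Q$
of degree at most $N$, Taylor's formula is exact, so
$\Ac_k(e^{i\xi\cdot x}Q)=e^{i\xi\cdot x}\sum_{l\ge0}\Bc_{l,k}Q$. Also
$[\Bc_lg]_j=\sum_{k\le j}\Bc_{l,k}[g]_{j-k+l}$.

By \eqref{g}, $\p_tg_m+\sum_{l\le m}\Bc_lg_{m-l}=0$. Take the part of degree $j$ and sum over $m+j=n$.
With $\tilde Q_n=\sum_{m+j=n}[g_m]_j$, and since $\Bc_{l,k}$ annihilates polynomials of degree less
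than $l$, we get
\[
\p_t\tilde Q_n+\sum_{k=0}^n\sum_{l\ge0}\Bc_{l,k}\tilde Q_{n-k}=0,\qquad \tilde Q_n(T)=\one_{\{n=0\}} .
\]
This is \eqref{nested}, so $\tilde Q_n=Q_n$. Fourier inversion gives \eqref{pN}; the kernels exist by
Appendix \ref{app:main}. \qed

\section{Proof of Theorems \ref{thm:taylor} and \ref{thm:all}}\label{app:main}

We use \eqref{upper} in the form
\begin{equation}\label{scale}
\tau\|\nub_{>r}\|\le K,\qquad \tau\int_{|z|\le r}|z|^2\,\nub(dz)\le Kr^2,\qquad
\tau|\p_x^\beta b_r|\le C_\beta r .
\end{equation}
Note also that either $a=0$ or $\tau=r^2$.

\subsection{The dominating kernel}

\begin{lemma}\label{lem:G}
(i) Let $M,L>0$ and $M'\ge\max\{2M,L\}$. There is a constant $C$ such that, whenever
$\sigma\le L\tau\nub$ and $|z|\le Lr$,
\[
(G_\tau^M*\pi[\sigma])(w-z)\le C\,\Gamma_\tau^{M'}(w).
\]
(ii) For $0<s<\tau$ we have $\Gamma^M_s*\Gamma^M_{\tau-s}\le C\,\Gamma^M_\tau$, with the same $M$ on both
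sides.
\end{lemma}
\begin{proof}
(i) Let $\sigma'=M'\tau\nub-\sigma$. By \eqref{scale} and Chebyshev's inequality, $\pi[\sigma']$ gives mass
at least $e^{-M'K}/2$ to the ball $|\zeta|\le\sqrt{2M'K}\,r$. For $\zeta$ in this ball,
$G^M_\tau(w-z)\le CG^{M'}_\tau(w-\zeta)$. Hence $G^M_\tau(\cdot-z)\le CG^{M'}_\tau*\pi[\sigma']$. Now
convolve with $\pi[\sigma]$.

(ii) The laws $\pi[Ms\nub]$ form a convolution semigroup, and so do the $G^M_s$ if $\alpha=2$. If
$\alpha<2$, assume by symmetry that $s\le\tau/2$. Then
$G^M_{\tau-s}(w-\zeta)\le CG^M_\tau(w)e^{|\zeta|/r}$, and $\int G^M_s(\zeta)e^{|\zeta|/r}d\zeta\le C$ because
$s^{1/\alpha}\le2^{-1/\alpha}r$.
\end{proof}

By (i), $\Gamma^M_\tau\le C\Gamma^{M'}_\tau$ for $M'\ge2M$, so finitely many values of $M$ can always be
replaced by one. For finite positive measures, write $\lambda\prec\lambda'$ if for every $M$ there are
$C$ and $M'$, independent of all time variables, such that
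$\Gamma^M_\tau*\lambda\le C\,\Gamma^{M'}_\tau*\lambda'$. This relation is transitive and is preserved by
finite sums and convolutions. Lemma \ref{lem:G}(i) gives
\begin{equation}\label{absorb}
\lambda\prec\|\lambda\|\delta_0\quad\text{if $\lambda$ is supported in }\{|z|\le r\},\qquad\qquad
\tau\nub_{>r}\prec\delta_0 .
\end{equation}
The second relation holds because $\tau\nub_{>r}\le e^K\pi[\tau\nub_{>r}]$. Put
\[
\mu^{(k)}_\tau=r^k\delta_0+\tau|z|^k\nub_{>r}=(r\vee|z|)^k\mu^{(0)}_\tau .
\]
We use these measures only for $k\le N+1$ and under \eqref{mom}. From
$A^kB^l\le A^{k+l}+B^{k+l}$ and \eqref{absorb},
\begin{equation}\label{mult}
\mu^{(k)}_\tau*\mu^{(l)}_\tau\le2\,\mu^{(k+l)}_\tau*\mu^{(0)}_\tau\prec\mu^{(k+l)}_\tau .
\end{equation}

Call a family $(\lambda_\tau)$ \emph{admissible} if $\lambda_s\prec(s/\tau)^{1/2}\lambda_\tau$ for
$0<s\le\tau\le1$, where $\prec$ refers to $\Gamma_\tau$. For $k\ge1$, the families $\mu_\tau^{(k)}$,
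$\mu_\tau^{*k}$ and $r^k\delta_0$ are admissible. Indeed, on $\{|z|>r\}$ we have
$\mu^{(k)}_s=(s/\tau)\mu^{(k)}_\tau$. By Cauchy--Schwarz and \eqref{scale}, the mass of $\mu_s^{(k)}$ on
$\{|z|\le r\}$ is at most
\[
r^{k-1}\Big(s^{1/\alpha}+s\int_{s^{1/\alpha}<|z|\le r}|z|\,\nub(dz)\Big)
\le r^{k-1}\Big(s^{1/\alpha}+s\sqrt{\frac Ks}\sqrt{\frac{Kr^2}\tau}\Big)\le(1+K)\,r^k\sqrt{s/\tau},
\]
and \eqref{absorb} applies. The same argument works for $\mu_\tau$, and hence for its convolution
powers. The case $r^k\delta_0$ is immediate.

\subsection{Estimates for the terms of the expansions}

Given a family $(\lambda_\tau)$ of finite positive measures, write $u\in\Kc[\lambda_\tau]$ if $u$ has a
kernel that is smooth in $(x,w)$ and, for all $\beta,j$, there are $C,M$ such that
\begin{equation}\label{K}
|\p_x^\beta\p_w^j\check u(t,x,w)|\le Cr^{-|j|}\,(\Gamma^M_\tau*\lambda_\tau)(w)\qquad\text{for all }t,T,x,w .
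\end{equation}
The bounds below also justify the differentiations under the integral sign and the uses of Fubini's
theorem.

\begin{lemma}\label{lem:frozen}
$u_0\in\Kc[\delta_0]$.
\end{lemma}
\begin{proof}
By Assumption \ref{A2}, $\operatorname{Re}\phi\le C-c|\xi|^\alpha$, so the kernel is smooth. Let
$\sigma=\int_t^T\nu(s,x,\cdot)ds\le C\tau\nub$. Up to a factor at most one and a shift by
$\int_t^Tb_r\,ds=O(r)$, the kernel is the convolution of $\pi[\sigma]$ with the centered Gaussian law of
covariance $2\int_t^Ta\,ds$.

First let $\beta=0$. If $\alpha=2$, the $j$th derivative of the Gaussian density is bounded by
$Cr^{-|j|}G^M_\tau$, and Lemma \ref{lem:G}(i) gives \eqref{K}.

If $\alpha<2$, write $\pi[\sigma]=\pi[\sigma_{\le r}]*\pi[\sigma_{>r}]$. After scaling by $1/r$, the first
factor has a L\'evy measure $\tilde\sigma$ on the unit ball, with $\int|z|^2\tilde\sigma(dz)\le C$, which
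satisfies \eqref{lower}. Its exponent $\Psi$ is entire, and for real $\xi$ and $|\eta|\le1$,
\[
\operatorname{Re}\Psi(\xi+i\eta)=\int(e^{-\eta\cdot z}-1+\eta\cdot z)\,\tilde\sigma(dz)
-\int e^{-\eta\cdot z}(1-\cos\xi\cdot z)\,\tilde\sigma(dz)\le C-c|\xi|^\alpha .
\]
Shift the contour of the inversion integral by $\eta=-w/|w|$. This bounds each derivative of the scaled
density by $Ce^{-|w|}$. So the $j$th derivative of the density of $\pi[\sigma_{\le r}]$ is bounded by
$Cr^{-|j|}G^M_\tau$, and Lemma \ref{lem:G}(i) again gives \eqref{K}.

For general $\beta$, $\p_x^\beta e^\Phi$ is a finite sum of products of $e^\Phi$ with factors
$\p_x^{\beta'}\Phi$. Such a factor acts on a kernel $f(w)$ by
\[
\int_t^T\Big(a':\nabla^2f-b_r'\cdot\nabla f-\gamma'f
+\int\big(f(w-z)-f(w)+\one_{\{|z|\le r\}}z\cdot\nabla f(w)\big)\nu'(dz)\Big)ds,
\]
where primes on coefficients denote $\p_x^{\beta'}$. Suppose that $|\p^jf|\le C_jr^{-|j|}\Gamma_\tau$ for
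all $j$. For $|z|\le r$ the integrand is at most $C|z|^2r^{-2}\Gamma_\tau(w)$, by Taylor's formula and
Lemma \ref{lem:G}(i). By \eqref{scale} and \eqref{absorb}, the whole expression is then at most
$C\Gamma_\tau*\mu_\tau^{(0)}\le C\Gamma_\tau$, with $M$ enlarged at each step. The operator commutes with
$\p_w$, so it preserves the bounds on all derivatives.
\end{proof}

\begin{lemma}\label{lem:B}
Let $u\in\Kc[\lambda_\tau]$. Then $\Bc u\in\Kc[\tau^{-1}\mu_\tau*\lambda_\tau]$. Under \eqref{mom}, both
$\Bc_ku$ and $\Bc_{\ge k}u$ belong to $\Kc[\tau^{-1}\mu^{(k)}_\tau*\lambda_\tau]$ for $1\le k\le N+1$.
\end{lemma}
\begin{proof}
Let $f=\check u$, and let $F=\Gamma_\tau*\lambda_\tau$, with $M$ allowed to increase. Set
\[
T_k(z)=f(x+z,w-z)-\sum_{l<k}\frac{(z\cdot\nabla_x)^l}{l!}f(x,w-z).
\]
Since \eqref{K} is uniform in $x$, we have $|T_k|\le C|z|^kF(w-z)$ and
$|T_1|\le C(1\wedge|z|)F(w-z)$. For $|z|\le r$ we may replace $F(w-z)$ by $CF(w)$. The kernel of
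$\Bc u$ is
\begin{multline*}
a:\nabla_x^2f+(b_r-2a\nabla_w)\cdot\nabla_xf
+\int_{|z|\le r}z\cdot\big(\nabla_xf(x,w-z)-\nabla_xf(x,w)\big)\nu(dz)\\
+\int_{|z|\le r}T_2\,\nu(dz)+\int_{|z|>r}T_1\,\nu(dz).
\end{multline*}
The integrand in the third term is at most $C|z|^2r^{-1}F(w)$. By \eqref{scale}, the first and fourth
terms are at most $Cr^2\tau^{-1}F$, and the second and third are at most $Cr\tau^{-1}F$. The last is at
most $CF*((1\wedge|z|)\nub_{>r})$. The sum is therefore at most $C\tau^{-1}F*\mu_\tau$. This also
covers $\Bc_{\ge1}=\Bc$, because $\mu_\tau\le\mu_\tau^{(1)}$.

For $\Bc_1$, delete the first and fourth terms and replace $T_1$ by $z\cdot\nabla_xf(x,w-z)$. For
$k\ge2$, the kernels of $\Bc_{\ge k}u$ and $\Bc_ku$ are
\[
\int T_k\,\nu(dz)\qquad\text{and}\qquad\frac1{k!}\int(z\cdot\nabla_x)^kf(x,w-z)\,\nu(dz),
\]
plus $a:\nabla_x^2f$ if $k=2$. Both are at most $C\tau^{-1}F*\mu^{(k)}_\tau$, since
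$\tau\int_{|z|\le r}|z|^k\nub(dz)\le Kr^k$.

Finally, applying $\p_x^\beta\p_w^j$ gives a finite sum of expressions of the same form, with
differentiated coefficients and differentiated $f$. The same bounds hold, with the factor $r^{-|j|}$.
\end{proof}

\begin{lemma}\label{lem:I}
If $(\lambda_\tau)$ is admissible and $g\in\Kc[\tau^{-1}\lambda_\tau]$, then $\Ic g\in\Kc[\lambda_\tau]$.
\end{lemma}
\begin{proof}
The kernel of $\Ic g$ is the integral over $0<s<\tau$ of the convolution of the kernels of
$e^{\Phi(t,T-s)}$ and $g(T-s)$. These have time lengths $\tau-s$ and $s$. Distribute the $x$-derivatives
by Leibniz's rule, and put all $w$-derivatives on a factor whose time length is at least $\tau/2$. By
Lemma \ref{lem:frozen}, the result is at most $Cr^{-|j|}$ times
\begin{equation}\label{duh}
\int_0^\tau\Gamma^M_{\tau-s}*\Gamma^M_s*\lambda_s\,\frac{ds}s
\le C\int_0^\tau\Gamma^M_\tau*\lambda_s\,\frac{ds}s\le C\,\Gamma^{M'}_\tau*\lambda_\tau .
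\end{equation}
Here we used Lemma \ref{lem:G}(ii), admissibility, and $\int_0^\tau(s/\tau)^{1/2}ds/s=2$.
\end{proof}

By induction, Lemmas \ref{lem:frozen}--\ref{lem:I} and \eqref{mult} give
\begin{equation}\label{classes}
u_n\in\Kc[\mu_\tau^{*n}],\qquad \Bc u_N\in\Kc[\tau^{-1}\mu_\tau^{*(N+1)}],\qquad
g_n\in\Kc[\mu_\tau^{(n)}],\qquad R\in\Kc[\tau^{-1}\mu_\tau^{(N+1)}],
\end{equation}
where $R$ is the residual \eqref{RT}. Both residuals have kernels of $L^1$ norm $O(\tau^{-1/2})$. Hence
$P$ has a density, and \eqref{id} holds for both expansions. For large $N$ the kernel of $\Bc u_N$ is
bounded, since $\Gamma_\tau\le Cr^{-d}$ and $\|\mu_\tau\|\le C\sqrt\tau$. By \eqref{id} and dominated
convergence, $p$ has a version that is continuous in $y$. All our majorants are continuous in $y$, so it
suffices to prove the bounds for almost every $y$.

\subsection{The upper bound for the density}

Let $H(s,\zeta;T,y)$ be the kernel of $\Bc u_0$ at $(s,\zeta,y-\zeta)$, and let $\otimes$ denote
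convolution in space and time. Identity \eqref{id} with $U=u_0$ holds for every terminal time and reads
$p=q^{(0)}+p\otimes H$. We iterate it. The $L^1$ norm of $p\otimes H^{\otimes n}$ is at most
$C^n\int_{s_1+\dots+s_n\le1}\prod s_i^{-1/2}ds_i$, which tends to zero. Thus
$p=\sum_{n\ge0}q^{(0)}\otimes H^{\otimes n}$.

Fix $M$ such that $q^{(0)}\le C\Gamma^M_\tau$ and $|H|\le C\tau^{-1}\Gamma^M_\tau*\mu_\tau$. On the set
$s_1+\dots+s_n\le\tau$ we have $1\le e^n\prod e^{-ns_i/\tau}$. Lemma \ref{lem:G}(ii) therefore gives,
for $n\ge1$ and with $C_0$ independent of $n$,
\[
|q^{(0)}\otimes H^{\otimes n}|\le C_0^{n+1}e^n\,\Gamma^M_\tau*\sigma_n^{*n},\qquad
\sigma_n=\int_0^\tau e^{-ns/\tau}\mu_s\,\frac{ds}s .
\]
The measure $\sigma_n$ is symmetric and has mass at most $C_1n^{-1/2}$. Its restriction $\sigma_n'$ to
$\R^d\setminus\{0\}$ satisfies $n\sigma_n'\le\tau\nub$. Let $L=2eC_0$. The compound Poisson law with
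intensity $Ln\sigma_n$ is $\pi[Ln\sigma_n']$. Keeping only the $n$th term of its series,
\[
\pi[Ln\sigma_n']\ge e^{-C_1L\sqrt n}\,\frac{(Ln)^n}{n!}\,\sigma_n^{*n}\ge e^{-C_1L\sqrt n}L^n\sigma_n^{*n}.
\]
Since $M\tau\nub+Ln\sigma_n'\le(M+L)\tau\nub$, Lemma \ref{lem:G}(i) yields
\[
|q^{(0)}\otimes H^{\otimes n}|\le C\,2^{-n}e^{C_1L\sqrt n}\,\Gamma^{M'}_\tau,
\]
with $C$ and $M'$ independent of $n$. Summing over $n$ proves $p(t,x;T,y)\le C\Gamma_\tau(y-x)$.

\subsection{The error bounds}

Insert the bound on $p$ into \eqref{id} and apply \eqref{duh}. If the residual of $U$ lies in
$\Kc[\tau^{-1}\lambda_\tau]$ with $(\lambda_\tau)$ admissible, we obtain
\begin{equation}\label{final}
|p(t,x;T,y)-\check U(t,x,y-x)|\le C\,(\Gamma_\tau*\lambda_\tau)(y-x).
\end{equation}
With \eqref{classes}, this proves Theorem \ref{thm:all}, and Theorem \ref{thm:taylor} for $\xb=x$.

For general $\xb$, formula \eqref{pN} shows that $p_x^{(N)}-p_{\xb}^{(N)}$ is the sum over $n\le N$ of the
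remainders of the Taylor polynomials of degree $N-n$ of $\check g_n(t,\cdot,y-x)$ at $\xb$. Hence, for
every $y$,
\[
|p_x^{(N)}-p_{\xb}^{(N)}|\le C\sum_{n=0}^N|x-\xb|^{N+1-n}\,\Gamma_\tau*\mu^{(n)}_\tau
\le C\,\Gamma_\tau*\big(|x-\xb|^{N+1}\mu_\tau^{(0)}+\mu_\tau^{(N+1)}\big).
\]
Since $\mu_\tau^{(0)}\prec\delta_0$, Theorem \ref{thm:taylor} follows. \qed

\section{Proof of Theorem \ref{thm:smooth}}\label{app:smooth}

\paragraph{Part (i).}
Let $S^m$ be the space of symbols with $|\p_x^\beta\p_\xi^ju|\le C_{\beta j}\jx^{m-|j|}$ for all $\beta,j$.
The symbol of the composition $\phi(x,D)u(x,D)$ is $(\phi+\Bc)u$. In our notation, the composition
theorem \citep[Theorems 18.1.7 and 18.1.8]{Hormander} states that if $\phi$ and $u$ range over bounded
subsets of $S^\alpha$ and $S^m$, then $\Bc_{\ge k}u$ ranges over a bounded subset of $S^{m+\alpha-k}$.

Put $Z=\tau\jx^\alpha$. From \eqref{S} and $\operatorname{Re}\phi\le C-c\jx^\alpha$ we get
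\[
|\p_x^\beta\p_\xi^jg_n|\le C\jx^{-n-|j|}e^{-cZ},\qquad
|\p_x^\beta\p_\xi^j(g_n-\one_{\{n=0\}})|\le C\jx^{-n-|j|}Z .
\]
For $n=0$ this is the chain rule. For $n\ge1$ it follows by induction from \eqref{g}: the operator
$\Bc_k$ contributes $\jx^{\alpha-k}$, the time integral contributes $\tau$, and powers of $Z$ are absorbed
by decreasing $c$.

Thus $\tau g_n$ is bounded in $S^{-\alpha-n}$, and $\tau^{-1}(g_n-\one_{\{n=0\}})$ is bounded in
$S^{\alpha-n}$. Since $\Bc_{\ge k}1=0$, the residual \eqref{RT} has $\tau R$ bounded in $S^{-N-1}$ and
$\tau^{-1}R$ bounded in $S^{2\alpha-N-1}$.

Now use a smooth dyadic partition of unity in $\xi$. For a symbol in a bounded subset of $S^m$, the piece
supported where $\jx\asymp2^l$ has a kernel of $L^1$ norm at most $C2^{lm}$, by scaling. Therefore
\[
\|\check R(t,x,\cdot)\|_{L^1}\le C\tau\sum_{1\le2^l\le1/r}2^{l(2\alpha-N-1)}
+\frac C\tau\sum_{2^l>1/r}2^{-l(N+1)}\le C\Big(\tau+\frac{r^{N+1}}\tau\Big),
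\]
with an extra factor $\log(e/\tau)$ if $N+1=2\alpha$. Proposition \ref{prop:id} gives the claim.

\paragraph{Part (ii).}
Define $\Sc[\lambda_\tau]\subset\Kc[\lambda_\tau]$ by \eqref{K} without the factor $r^{-|j|}$. Since $\nub$ is
finite, we can move the compensator into the drift. Write $\Bc_k=L_k+J_k$ and
$\Bc_{\ge k}=L_{\ge k}+J_{\ge k}$, where
\[
L_1=(b_0+2ia\xi)\cdot\nabla_x,\qquad L_2=a:\nabla_x^2,\qquad L_k=0\ \ (k\ge3),\qquad
L_{\ge k}=\sum_{l\ge k}L_l,
\]
and $b_0=\lim_{\rho\to0}b_\rho$. The operators $L_k$ and $L_{\ge k}$ map $\Kc[\lambda_\tau]$ into
$\Kc[r^{k-2}\lambda_\tau]$, and they preserve $\Sc[\lambda_\tau]$.

The jump parts are smoothing, in the following sense. Suppose that each component of $\nabla_xu$ is a
finite sum of monomials in $\xi$ times elements of $\Kc[\lambda_\tau]$. Then
\begin{equation}\label{J}
J_ku,\ J_{\ge k}u\in\Sc[\lambda_\tau*\omega_k].
\end{equation}
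Indeed, by Taylor's formula, every derivative of either kernel is a finite combination of averages over
$\theta\in[0,1]$ of terms
\[
\int z^\beta\,\p_x^{\beta'}\varrho(t,x,z)\,(\p_w^jf)(x+\theta z,w-z)\,dz,\qquad|\beta|=k,
\]
where $f$ is the kernel of an element of $\Kc[\lambda_\tau]$. At the point $(x+\theta z,w-z)$ we have
$\p_wf=\theta\,\p_xf-\p_z[f(x+\theta z,w-z)]$. Repeated integration by parts in $z$ thus removes all
$w$-derivatives from $f$, and the hypothesis on $\varrho$ gives \eqref{J}.

Define $g_n^0$ by \eqref{g} with $L_k$ in place of $\Bc_k$, and $g_0^0=g_0$. By Lemma \ref{lem:I},
$g_n^0\in\Kc[r^n\delta_0]$. Each $g_n^0$ satisfies the hypothesis of \eqref{J} with
$\lambda_\tau=\tau(\delta_0+\nub)$. For $n\ge2$ this holds because $r^n\le\tau$. For $n=1$ it follows from
$g_1^0=\Ic((b_0+2ia\xi)\cdot\nabla_xg_0)$, by taking $\xi$ outside $\Ic$. For $n=0$ we have
$\nabla_xg_0=g_0\nabla_x\Phi$. Here $\tau^{-1}\nabla_x\Phi$ is the sum of a quadratic polynomial in $\xi$
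with bounded coefficients and the transform of a measure dominated by $C\nub$, and the same is true of
its $x$-derivatives. Hence
\[
J_kg_n^0,\ J_{\ge k}g_n^0\in\Sc[\tau\eta_k].
\]

We claim that $e_n=g_n-g_n^0$ belongs to $\Sc[\tau^2\eta_n]$. We have $e_0=0$ and
\[
e_n=\Ic\sum_{k=1}^n\big(J_kg^0_{n-k}+L_ke_{n-k}+J_ke_{n-k}\big).
\]
As in \eqref{mult}, $\tau\,\omega_k*\omega_l\le2\,\omega_{k+l}*\tau\nub\prec\omega_{k+l}$. By induction and
\eqref{J}, the sum lies in $\Sc[\tau\eta_n]$. The proof of Lemma \ref{lem:I}, with all $w$-derivatives
placed on $g$, now gives the claim.

The same estimates show that the residual \eqref{RT} is the sum of
$\sum_nL_{\ge N+1-n}g_n^0\in\Kc[r^{N-1}\delta_0]$ and an element of $\Sc[\tau\eta_{N+1}]$. Apply
\eqref{final} with the admissible family $\lambda_\tau=r^{N+1}\delta_0+\tau^2\eta_{N+1}$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

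We use the fact that $E_N$ is at least the error in the characteristic function at any frequency.

\paragraph{Part (a).}
Let $\phi=-f(x)\psi(\xi)+e^{i\xi}-1$. Here $\psi=\xi^2$ if $\alpha=2$, and
$\psi=\int_{|z|\le1/8}(1-\cos\xi z)|z|^{-1-\alpha}dz$ otherwise. Take $1\le f\le2$ with bounded
derivatives, $f=1$ on $[-\frac14,\frac14]$ and $f=2$ on $[\frac34,\frac54]$. Assumptions \ref{A1} and
\ref{A2} hold. At $x=0$ we have $g_n=0$ for all $n\ge1$. So for every $N$ the error is the last term of
\eqref{idF}, with $R=\Bc u_0$.

At time to maturity $s$ and for $|\zeta|\le\frac18$,
\[
R=e^{i\xi}\big(e^{s\phi(1,\xi)}-e^{s\phi(0,\xi)}\big).
\]
For all $\zeta$ and $\xi$ we have $|R|\le Cs^{-1/2}$, by \eqref{classes}. By \eqref{dynkin} with a cut-off
function, $P(t,0;T-s,\cdot)$ gives mass $O(\tau)$ to $\{|\zeta|>\frac18\}$. By \eqref{idF}, its
characteristic function is $e^{(\tau-s)\phi(0,\xi)}+O(\sqrt\tau)$, uniformly in $\xi$. Choose $\xi$ with
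$\tau\psi(\xi)=1$. The error is then
\[
\tau e^{i\xi}\int_0^1e^{-(1-\theta)}\big(e^{-2\theta}-e^{-\theta}\big)d\theta+O(\tau^{3/2})
=-e^{-2}e^{i\xi}\,\tau+O(\tau^{3/2}).
\]

\paragraph{Part (b).}
Let $n=N+1$, $\psi=\jx^\alpha-1$ and $\phi=-f(x)\psi(\xi)$. Take $\frac12\le f\le2$ with bounded
derivatives and $f=1+x^n$ near $0$. For $\alpha<2$, $\psi$ is the relativistic stable exponent. Its
L\'evy density is symmetric, is comparable to $|z|^{-1-\alpha}$ near zero, and decays exponentially.
So Assumptions \ref{A1} and \ref{A2} and \eqref{S} hold, and \eqref{mom} holds for every order.

With $\xb=0$ we have $\Ac_k=0$ for $0<k<n$, and $\Ac_n=-x^n\psi(D)$. Duhamel's formula in \eqref{nested}
gives
\[
Q_n(t,0,\xi)=-\psi(\xi)\int_0^\tau e^{-(\tau-s)\psi(\xi)}(-i\p_\xi)^ne^{-s\psi(\xi)}\,ds .
\]
As $\tau\to0$, $\tau\psi(\eta/r)\to\eta^\alpha$ with all derivatives, locally uniformly in $\eta>0$. Hence
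\[
r^{-n}Q_n(t,0,\eta/r)\longrightarrow
-\eta^\alpha e^{-\eta^\alpha}\int_0^1e^{\theta\eta^\alpha}(-i\p_\eta)^ne^{-\theta\eta^\alpha}d\theta .
\]
The integral is asymptotic to $(i\alpha\eta^{\alpha-1})^n/(n+1)$ as $\eta\to\infty$, so the limit is
non-zero for some $\eta$. Therefore $E_N+E_{N+1}\ge cr^n$. Since $n<2\alpha$, Theorem
\ref{thm:smooth}(i) gives $E_{N+1}=o(r^n)$, and (b) follows.

\paragraph{Part (c).}
Fix $\xi$. We have $g_0=1+\tau\phi+O(\tau^2)$ and $g_n=O(\tau^2)$ for $n\ge1$, uniformly in $x$ and with
all $x$-derivatives. So the residual \eqref{RT} is $\tau\,\Bc_{\ge N+1}\phi+O(\tau^2)$. Since
$P(t,x;s,\cdot)\to\delta_x$ weakly as $s\downarrow t$, the error in \eqref{idF} is
\[
\tfrac12\tau^2e^{i\xi x}\,\Bc_{\ge N+1}\phi(x,\xi)+o(\tau^2).
\]
Because $N+1>\alpha$, the operator $\Bc_{\ge N+1}$ has no local part. Indeed, $a=0$ if $N\le1$, and
$b_\rho\to0$ as $\rho\to0$ if $N=0$. Thus
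\[
\Bc_{\ge N+1}\phi=-\psi(\xi)\int e^{i\xi z}\Big(f(x+z)-\sum_{k=0}^N\frac{f^{(k)}(x)}{k!}z^k\Big)\nu(x,dz).
\]
The integral is the Fourier transform of a finite signed measure. This measure is not zero, because $f$
is not a polynomial and $\nu(x,\cdot)$ has full support. So $\Bc_{\ge N+1}\phi(x,\xi)\ne0$ for some $\xi$.
The models of part (b) satisfy the hypotheses of (c) for every $\alpha$. \qed

\section{Proof of Theorem \ref{thm:VG}}\label{app:VG}

The derivatives of $\chi_s$ and $\varphi_s$ of each positive order are bounded, and their first
derivatives are bounded away from zero, uniformly in $s$ and $T$. Hence $\tilde\ell$ satisfies
\eqref{ell}, with $m$ and $\lambda$ replaced by some $m',\lambda'>0$. Moreover
$\p_s\chi_s+c\,\chi_s'=0$. Changing variables in the jump integral gives
\[
(\p_s+\Ac)\big[f(s,\chi_s(x))\big]=\big((\p_s+\tilde\Ac)f\big)(s,\chi_s(x)).
\]
So the images of $P(t,x;s,\cdot)$ under $\chi_s$ satisfy Dynkin's formula for $\tilde\Ac$, up to every time
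$s\le T$, with starting point $\chi_t(x)$. At $s=T$ the image is $P(t,x;T,\cdot)$ itself.

The operator $\tilde\Ac$ satisfies Assumption \ref{A1} with $\nub=|z|^{-1-\alpha}e^{-\lambda'|z|}dz$. If
$\alpha>0$ it also satisfies Assumption \ref{A2}, since
$\tilde b_\rho=\int_{|z|\le\rho}z\,\tilde\nu(dz)$ and $\tilde\ell\ge m'/2$ near $z=0$. Theorem
\ref{thm:all} then gives both claims.

Now let $\alpha=0$, and drop the tildes. For $t<s$ let $A_\pm(x)=\int_t^s\ell(s',x,0\pm)\,ds'$. Then
$A_\pm\le C$ and $|\p_x^kA_\pm|\le C_kA_\pm$. We have the factorization
\[
e^{\Phi(t,s,x,\xi)}=(1-i\xi)^{-A_+}(1+i\xi)^{-A_-}
\exp\Big(\int(e^{i\xi z}-1)F(x,z)\,dz-\int_t^s\gamma\,ds'\Big),
\]
where $F(x,z)=|z|^{-1}\big(\int_t^s\ell\,ds'-A_\pm e^{-|z|}\big)$ for $\pm z>0$. By \eqref{ell}, $F$ and its
$x$-derivatives are bounded in $L^1(dz)$. So the last factor and its $x$-derivatives are transforms of
measures with uniformly bounded total variation.

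The first two factors are transforms of Gamma densities
\[
\mathsf g_A(w)=\frac{A\,w^{A-1}e^{-w}}{\int_0^\infty y^Ae^{-y}dy},\qquad w>0,
\]
reflected in the second case. For bounded $A>0$ we have
$\int_0^\infty|\log w|^jw^{A-1}e^{-w}dw\le C_jA^{-j-1}$, and hence
$\|\p_A^k\mathsf g_A\|_{L^1}\le C_kA^{-k}$. By the chain rule, each $x$-derivative of the kernel of
$e^\Phi$ is bounded in $L^1$, uniformly in $t,s,x$.

Set $\|u\|_k=\max_{j\le k}\sup_x\|\p_x^j\check u(t,x,\cdot)\|_{L^1}$. As there is no drift,
\[
\Bc u=\int e^{i\xi z}\big(u(x+z)-u(x)\big)\nu(t,x,dz),\qquad\text{so}\qquad
\|\Bc u\|_k\le C\|u\|_{k+1}\int(1\wedge|z|)\,\nub(dz).
\]
Each application of $\Ic$ gains a factor $\tau$. By induction, $\|u_n\|_k\le C_{nk}\tau^n$, and so
$\|\Bc u_N\|_0\le C\tau^N$. Proposition \ref{prop:id} completes the proof, with $\tilde q^{(N)}$
understood as the sum of the kernels of $u_0,\dots,u_N$. \qed

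\end{document}
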